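# A short proof of the cyclicity theorems for hyperbolic hemicycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Theorems A–D of Marín and Villadelprat, *The cyclicity of hyperbolic hemicycles*. The results on quadratic systems follow from one exact identity, dominated convergence and Rolle's theorem. This argument also settles the resonant case $a=-1$, for which they obtained only lower bounds, and finds all parameters with an alien bifurcation. The result in arbitrary degree follows from Liouville's formula with an explicit Dulac function.

## 1. Results

We work in the Poincaré disc. The *hemicycles* $\Gamma_u$ and $\Gamma_\ell$ are the boundaries of the half-planes $y>0$ and $y<0$.

For a collection $\Pi$ of polycycles, $\operatorname{Cycl}(\Pi)$ is the largest number of limit cycles that arbitrarily small perturbations can have arbitrarily Hausdorff-close to members of $\Pi$. For a compact set $\mathcal L$, the number $\operatorname{Cycl}_G(\mathcal L)$ counts instead the limit cycles contained in arbitrarily small neighbourhoods of $\mathcal L$. Put
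$$\operatorname{Cycl}_{\rm in}=\inf_{\mathcal K}\ \sup_{\mathcal L\cap\mathcal K=\emptyset}\operatorname{Cycl}_G(\mathcal L),$$
where $\mathcal K,\mathcal L$ run over compact subsets of $\mathbb R^2\setminus\{y=0\}$. Following [MV], an *alien bifurcation* occurs if $\operatorname{Cycl}_{\rm in}<\operatorname{Cycl}_G(\Gamma_u\cup\Gamma_\ell)$.

### Quadratic systems

**Theorem 1.** *Let $(a,b)\in(-2,0)\times(0,2)$ and $\kappa=\min(a+b,\ a-b+2)$. Perturb*
$$\dot x=\tfrac{b-2}{4}+(1-b)y+ax^2+by^2,\qquad \dot y=-2xy\tag{1}$$
*inside the family of all quadratic systems. Then:*

1. *$\operatorname{Cycl}(\Gamma_u)=\operatorname{Cycl}(\Gamma_\ell)=2$.*
2. *$\operatorname{Cycl}(\{\Gamma_u,\Gamma_\ell\})$ equals $3$ if $\kappa\le0$, and $2$ if $\kappa>0$.*
3. *An alien bifurcation occurs if and only if $\kappa=0$.*

### Persistent hemicycles in any degree

Consider polynomial systems
$$\dot x=p:=yf(x,y)+g(x),\qquad \dot y=yq(x,y),\tag{2}$$
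with $\deg f=\deg q=n$ and $\deg g=n+1$, depending analytically on $\mu$ in an open set $\Lambda\subset\mathbb R^N$. Let $q_n$ be the part of degree $n$ of $q$, and $\ell$ the part of degree $n+1$ of $p-xq$. Assume that $g<0$ on $\mathbb R$ and that $\ell$ is positive definite.

In the chart $(x_1,x_2)=(1/x,y/x)$ put $K(x_1,x_2)=1-xq/p$ and $\lambda=-K(0,0)>0$. With principal values at infinity, set
$$G_1=\int_{\mathbb R}\frac{q_n(t,1)}{\ell(t,1)}\,dt,\qquad G_2=\int_{\mathbb R}\frac{q(t,0)}{g(t)}\,dt,\qquad d_0=-G_2-\lambda G_1 .$$
(The substitution $t=1/z$ on $|t|>1$ gives the form of $G_1$ used in [MV].) Let
$$L(z)=\exp\int_0^z\big(K(t,0)+\lambda\big)\frac{dt}{t},\qquad M_2(z)=L(z)\,\partial_2K(z,0).$$
Define $M_1$ in the same way from $1/K(x_2,x_1)$ and $1/\lambda$. With $\tilde M_i=M_i-M_i(0)$, put
$$d_1=\begin{cases}-\int_0^\infty\big(\tilde M_1(z)+e^{G_1}\tilde M_1(-z)\big)z^{-1-1/\lambda}\,dz,&\lambda>1,\\[3pt] \int_0^\infty\big(\tilde M_2(-z)+e^{G_2}\tilde M_2(z)\big)z^{-1-\lambda}\,dz,&\lambda<1,\\[3pt] G_2\,(\partial_1K\,\partial_2K+\partial_{12}K)(0,0),&\lambda=1.\end{cases}$$

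As in [MV], $d_0$ and $d_1$ are *independent* at a common zero $\mu_0$ if:

- $d_1$ takes both signs on $\{d_0=0\}$ in every neighbourhood of $\mu_0$;
- every $\mu_1$ with $d_0(\mu_1)=0\ne d_1(\mu_1)$ is a limit of points $\mu$ with $d_0(\mu)d_1(\mu_1)<0$.

**Theorem 2.** *Suppose the return map of $\Gamma_u$ at $\mu_0$ is not the identity. Inside the family (2):*

- *(a) If $d_0(\mu_0)\neq0$, then $\operatorname{Cycl}(\Gamma_u)=0$.*
- *(b) If $d_0$ takes both signs in every neighbourhood of $\mu_0$, then $\operatorname{Cycl}(\Gamma_u)\ge1$.*
- *(c) If $d_1(\mu_0)\ne0$, then $\operatorname{Cycl}(\Gamma_u)\le1$.*
- *(d) If $\lambda(\mu_0)\neq1$ and $d_0,d_1$ vanish and are independent at $\mu_0$, then $\operatorname{Cycl}(\Gamma_u)\ge2$. The same holds if $\lambda(\mu_0)=1$ and their restrictions to $\{\lambda=1\}$ vanish and are independent at $\mu_0$.*

*A sign correction.* For $\lambda=1$, the arXiv version of [MV] prints $d_1$ with the opposite sign. This comes from a slip at the end of its Appendix B.1, where $G_2=G_2^--G_2^+$ but $-G_2^+$ is replaced by $-G_2-G_2^-$. The sign does not affect (a)–(c), nor (d) when the gradients are linearly independent.

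### Previous work and what is new

Gasull, Mañosa and Mañosas [GMM] showed that the sign of $d_0$ decides the stability of $\Gamma_u$. The best cyclicity results we know are those of Marín and Villadelprat [MV]:

- Their Theorem A is Theorem 2.
- Their Theorems B and C are parts 1 and 2 of Theorem 1 for $a\ne-1$, with the lower bounds alone for $a=-1$.
- Their Theorem D gives alien bifurcations at the three points $(-1,1)$, $(-\frac12,\frac12)$, $(-\frac12,\frac32)$ of $\{\kappa=0\}$.

Their proofs rest on the uniform expansion of the Dulac map developed in the three papers [MV1], as does the later work [QS] on persistent polycycles. For system (1) they also use a division theorem for flat functions, the centre variety, Gamma-function evaluations of coefficients and a computer-algebra check. Theorem D further uses the period-annulus results of [FG] and [PFL].

The proofs below use none of these, only basic ODE theory and real analysis. The main new tool is identity (5), in which the small parameters factor out exactly. The upper bounds for $a=-1$, and part 3 beyond the three points above, are to our knowledge new.

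From [MV] we borrow the choice of a five-parameter unfolding and the use of the reflection $y\mapsto-y$. Counting zeros by Rolle's theorem and by successive sign changes is standard [R].

## 2. An exact identity

### Normal form

Take a quadratic system close to (1), and normalise it in three steps.

1. Replace $y$ by $y-sx$. For (1), the coefficient of $x^2$ in $\dot y$ becomes $-s(a+2+bs^2)$, which has a simple zero at $s=0$. So a small $s$ removes this coefficient for nearby systems.
2. A small translation of $y$ removes the term in $x$ from $\dot y$. Now $\dot y$ is a constant plus $y$ times an affine function close to $-2x$. Take this function as the new $-2x$.
3. Write $\dot x=p_0+p_1x+p_2y-\alpha x^2+p_3xy+p_4y^2$ and $\beta=2-\alpha$. Substitute $(k x,\,l y,\,t/k)$ for $(x,y,t)$, where $k=\sqrt{-p_0/\alpha}$ and $l=k\sqrt{\beta/p_4}$.

The result is
$$\dot x=-\alpha(1+x^2)+my+\beta y^2+\tau x(\beta y-\alpha)+\sigma x(\beta y+\alpha),\qquad \dot y=\varepsilon-2xy.\tag{3}$$
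The changes depend continuously on the system. It therefore suffices to study (3) with $\mu=(\alpha,m,\varepsilon,\sigma,\tau)$ near $\mu_0=(\alpha_0,m_0,0,0,0)$, where
$$\alpha_0=-a,\qquad \beta_0=2-\alpha_0,\qquad m_0=2\sqrt{\alpha_0\beta_0}\,\psi(b),\qquad \psi(t)=\frac{1-t}{\sqrt{t(2-t)}}.$$

Put $c_\pm=\pm m+\alpha-\beta$. The function $\psi$ is decreasing, $\psi(2-t)=-\psi(t)$, and $\beta-\alpha=2\sqrt{\alpha\beta}\,\psi(\alpha)$. So $c_+(\mu_0)$ has the sign of $-(a+b)$, and $c_-(\mu_0)$ has the sign of $-(a-b+2)$. Hence
$$c^*:=\max\big(c_+(\mu_0),c_-(\mu_0)\big)\quad\text{has the sign of }-\kappa.$$

The reflection $y\mapsto-y$ acts on (3) by $(m,\varepsilon,\sigma,\tau)\mapsto(-m,-\varepsilon,-\tau,-\sigma)$, and swaps $c_+$ and $c_-$. No closed orbit meets $y=0$, since $\dot y=\varepsilon$ there. We therefore work in $y>0$.

### The identity

Put $D=\beta y+\alpha$ and $\omega=(\beta y-\alpha)/D\in(-1,1)$. Then $\dot x=P+\sigma xD$, where
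$$P=(y+1+\tau x)\,\omega D-\alpha x^2+c_+y=(y-1+\tau\omega x)D-\alpha x^2-c_-y.\tag{4}$$
Define
$$Q=(y+1)^2+\tau x(y+1)+x^2,\qquad \theta=\int_0^{x/(y+1)}\frac{dt}{1+\tau t+t^2},\qquad Y=\int_1^y t^{-\alpha}dt,$$
$$H=e^{-\tau\theta}\big(y^{-\alpha}Q+c_+Y\big).$$
This function combines the classical first integrals of the reversible centres ($\varepsilon=\sigma=\tau=0$) and the Lotka–Volterra centres ($\varepsilon=\sigma=c_+=0$).

**Lemma 3.** *Along the solutions of (3),*
$$\dot H=e^{-\tau\theta}\big(\varepsilon\,y^{-\alpha-1}P+2\sigma\,y^{-\alpha}x^2D-\tau c_+\,Y\dot\theta\big).\tag{5}$$

*Proof.* We have $Q\,d\theta=(y+1)dx-x\,dy$, so
$$dQ-\tau Q\,d\theta=2x\,dx+2(y+1+\tau x)\,dy.$$
By (4), $2y(y+1+\tau x)-\alpha Q+c_+y=P$. Therefore
$$e^{\tau\theta}dH=y^{-\alpha-1}(2xy\,dx+P\,dy)-\tau c_+Y\,d\theta.$$
Substitute $\dot x=P+\sigma xD$ and $\dot y=\varepsilon-2xy$. ∎

## 3. The displacement function

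Use polar coordinates about $(0,1)$ with a weighted radius:
$$x=r\sin\varphi,\qquad y-1=r\cos\varphi,\qquad R=e^\rho=r\,y^{-\alpha/2}.$$
Then
$$R\cos\varphi=y^{\beta/2}-y^{-\alpha/2},\qquad R\sin\varphi=xy^{-\alpha/2}.\tag{6}$$
These formulas define a diffeomorphism from the half-plane onto $\mathbb R^2$. Approaching $\Gamma_u$ means $R\to\infty$.

For $R\ge1$ and $\mu$ near $\mu_0$, the function $\theta$ is bounded and
$$(2R)^{-2/\alpha}\le y\le(2R)^{2/\beta},\qquad r\ge\tfrac12,\qquad Q\ge \tfrac12r^2,\qquad \zeta:=\frac{y}{rD}=\frac{y^{\beta/2}}{RD}=O(1/R).\tag{7}$$
Put $N=(\sigma+\tau\omega)\sin\varphi-c_-\zeta$, so that $\dot x=(y-1)D-\alpha x^2+rDN$. Differentiating and using (4) gives
$$\begin{aligned}\dot\varphi/D&=1+N\cos\varphi-\frac{\varepsilon\sin\varphi}{rD},\\ \dot\rho/D&=N\sin\varphi+\frac{\varepsilon\cos\varphi}{rD}-\frac{\alpha\varepsilon}{2yD},\\ \dot\theta/D&=\omega+\frac{r^2}{Q}\Big(\frac{y+1}{r}\,(c_+\zeta+\sigma\sin\varphi)-\frac{\varepsilon\sin\varphi}{rD}\Big).\end{aligned}\tag{8}$$
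So for large $R$ the orbits are close to circles, provided $\varepsilon/y$ is small. The next lemma shows that this holds on closed orbits.

**Lemma 4.** *Let $\mu_j\to\mu_0$, and let $\gamma_j\subset\{y>0\}$ be closed orbits at $\mu_j$ with $\min_{\gamma_j}R\to\infty$. For large $j$, the orbit $\gamma_j$ is a graph over the $\varphi$-circle. Moreover $\varepsilon R^{2/\alpha}\to0$ uniformly on $\gamma_j$.*

*Proof.* By (7) and (8), $\dot\varphi/D\to1$, which gives the first claim. The function $s=R^{-2/\alpha}=yr^{-2/\alpha}$ satisfies
$$\frac{ds}{d\varphi}=o(1)\,s+\varepsilon\,(1+o(1))\,\frac{r^{-2/\alpha}}{D}.$$
The coefficient of $\varepsilon$ is positive and bounded. It is bounded away from zero where $\cos\varphi\le-\frac12$, because there $y<1$ and $r<2$. Integrating over one turn gives $\varepsilon=o(\max s)$. The equation then shows that $\max s-\min s=o(\max s)$. Hence $\varepsilon=o(\min s)$. ∎

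Accordingly, let
$$\mathcal D_\delta=\{(\rho,\mu):\ |\mu-\mu_0|<\delta,\ \ \rho>1/\delta,\ \ |\varepsilon|e^{2\rho/\alpha}<\delta\}.$$
For fixed $\mu$, the admissible values of $\rho$ form an interval. Primes denote derivatives in $\rho$.

**Proposition 5.** *For small $\delta$ and $(\rho,\mu)\in\mathcal D_\delta$, the orbit starting at $\varphi=0$, $R=e^\rho$ makes a full turn. The change of $R$ over this turn has the sign of*
$$\Delta=\sigma-\varepsilon\,U-\tau c_+V,$$
*where $U,V$ are positive analytic functions on $\mathcal D_\delta$. As $\delta\to0$, uniformly on $\mathcal D_\delta$, the oscillation of $\log R$ over the turn tends to zero and*
$$V\to0,\qquad \frac{U'}U\to k_1,\qquad \frac{U''}U\to k_1^2,\qquad \frac{V'}V\to-k_2,\qquad\frac{V''}V\to k_2^2,\tag{9}$$
*where $k_1=2/\alpha_0$ and $k_2=2/\max(\alpha_0,\beta_0)$.*

*Proof.* Take any sequence $(\rho_j,\mu_j)\in\mathcal D_{\delta_j}$ with $\delta_j\to0$. It suffices to prove the assertions along a subsequence. Write $R=R_je^u$, with $R_j=e^{\rho_j}$ and $|u|\le2$.

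**Step 1: bounded derivatives.** Call a function of $(u,\varphi)$, depending on $j$, *tame* if it and each of its $u$-derivatives are bounded uniformly in $j$. At fixed $\varphi$,
$$\partial_u\log r=\frac{2y}D,\qquad \partial_u\log y=\frac{2(y-1)}D,\qquad \partial_u\omega=\frac{1-\omega^2}2\,\partial_u\log y,\qquad \partial_u\theta=\frac{4\zeta r^2\sin\varphi}{Q}.$$
Since $1/D=(1-\omega)/(2\alpha)$ and $y/D=(1+\omega)/(2\beta)$, the first three expressions are polynomials in $\omega$. So $\omega$ is tame, and a constant multiple of a monomial in $r,y,D$ is tame whenever it is bounded.

By (7) this applies to $1/r$, $y/r$, $1/D$, $\zeta$, $R_j^{-2/\alpha}/y$ and $\varepsilon/y$. Moreover $\varepsilon/y\to0$ uniformly. Hence $P/r^2$, $r^2/Q$, $\theta$ and the right sides of (8) are tame.

In particular, $du/d\varphi=\dot\rho/\dot\varphi$ is tame and tends uniformly to $0$. For $|u_0|\le1$, the solution with $u(0)=u_0$ therefore exists on $[0,2\pi]$ and tends uniformly to $u_0$. By the variational equations, each of its $u_0$-derivatives is bounded.

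**Step 2: three integrals.** By (5), the change of $H$ over the turn is $-\varepsilon I_0+\sigma I_1-\tau c_+I_2$, where, along the orbit,
$$I_i=\int_0^{2\pi}w_i\,e^{-\tau\theta}\frac{D}{\dot\varphi}\,d\varphi,\qquad w_0=-\frac{R^2}{y}\,\frac{P}{r^2D},\qquad w_1=2R^2\sin^2\varphi,\qquad w_2=Y\,\frac{\dot\theta}{D}.$$
The factor $e^{-\tau\theta}D/\dot\varphi$ is tame and tends to $1$. On the ray $\varphi=0$, both $R$ and $H$ increase with $y$ for large $y$, since there $\partial_yH=y^{-\alpha-1}P>0$. So we set $U=I_0/I_1$ and $V=I_2/I_1$.

**Step 3: pointwise limits.** Put $y_+=R_j^{2/\beta}$, $y_-=R_j^{-2/\alpha}$ and
$$A_0=R_j^2/y_-,\qquad A_1=R_j^2,\qquad A_2=Y(y_+)-Y(y_-)=\int_{y_-}^{y_+}t^{-\alpha}dt.$$
By Fatou's lemma, $A_2\to\infty$. Also $A_2/A_1\to0$ by dominated convergence, because $t^{-\alpha}/R_j^2\le\min(1,t^{-2})$ on $[y_-,y_+]$.

Fix $(u,\varphi)$ and let $\xi=e^u|\cos\varphi|$. By (6),
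$$y/y_+\to\xi^{2/\beta_0}\ \text{ if }\cos\varphi>0,\qquad y/y_-\to\xi^{-2/\alpha_0}\ \text{ if }\cos\varphi<0.$$
In the second case $y\to0$ and $x$ stays bounded, so $-P/(r^2D)\to1$. Thus the tame function $w_0/A_0$ tends to $e^{2u}\xi^{k_1}$ if $\cos\varphi<0$, and to $0$ if $\cos\varphi>0$. Clearly $w_1/A_1=2e^{2u}\sin^2\varphi$.

For $w_2$, pass to a subsequence on which $\pm Y(y_\pm)/A_2\to\pi_\pm\ge0$. Then $\pi_++\pi_-=1$. We have
$$Y(ky)=k^{1-\alpha}Y(y)+Y(k),\qquad \partial_uY=\big(1+(1-\alpha)Y\big)\,\partial_u\log y .$$
With (7), the first identity shows that $Y/A_2$ is bounded, and the second then shows that it is tame. The first also gives
$$Y/A_2\to\pi_+\xi^{2-2/\beta_0}\ \text{ if }\cos\varphi>0,\qquad Y/A_2\to-\pi_-\xi^{2-2/\alpha_0}\ \text{ if }\cos\varphi<0 .$$
If $\alpha_0<1$, then $Y(y_-)$ is bounded and $\pi_-=0$. If $\alpha_0>1$, then likewise $\pi_+=0$. If $\alpha_0=1$, the two exponents agree. Finally, $\dot\theta/D\to\pm1$ where $\pm\cos\varphi>0$. So in all cases
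$$w_2/A_2\to\pi_\pm\,\xi^{2-k_2}\qquad\text{where }\pm\cos\varphi>0.$$

**Step 4: conclusion.** By dominated convergence,
$$I_0/A_0\to C_0e^{(2+k_1)u_0},\qquad I_1/A_1\to C_1e^{2u_0},\qquad I_2/A_2\to C_2e^{(2-k_2)u_0},$$
with all $C_i>0$. By tameness and Step 1, each $u_0$-derivative of $I_i/A_i$ is bounded. By Arzelà–Ascoli, the convergence holds in $C^2[-1,1]$. Taking quotients at $u_0=0$ gives positivity and (9). ∎

## 4. Proof of Theorem 1

Apply Proposition 5 to (3) and to its reflection. This gives two functions
$$\Delta_+=\sigma-\varepsilon U_+-\tau c_+V_+,\qquad \Delta_-=-\tau+\varepsilon U_-+\sigma c_-V_- .$$
Fix a small $\delta$. By Lemma 4, for $\mu$ near $\mu_0$, every limit cycle in a small enough neighbourhood of $\Gamma_u\cup\Gamma_\ell$ corresponds to an isolated zero of $\Delta_+$ or $\Delta_-$ in $\mathcal D_\delta$. Conversely, the orbits given by such zeros go once around an arbitrarily large disc $\{R\le\text{const}\}$ as $\delta\to0$. So they tend to $\Gamma_u$ or $\Gamma_\ell$, respectively. In particular,
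$$\operatorname{Cycl}_G(\Gamma_u\cup\Gamma_\ell)=\operatorname{Cycl}(\{\Gamma_u,\Gamma_\ell\}).$$

**At most two cycles on each side.** By (9), $U_+'>0>V_+'$, and $(\log|V_+'/U_+'|)'$ is close to $-k_1-k_2<0$. Hence
$$\Delta_+'=-U_+'\,\big(\varepsilon+\tau c_+V_+'/U_+'\big)$$
has at most one zero, unless $\varepsilon=\tau c_+=0$, in which case $\Delta_+$ is constant. So $\Delta_+$ has at most two isolated zeros. The same holds for $\Delta_-$.

**At most three in total.** Suppose $\Delta_+$ has two isolated zeros $\rho_1<\rho_2$. At some point between them, $\varepsilon U_+'=-\tau c_+V_+'\ne0$. By (9) and the monotonicity of $U_+$ and $V_+$,
$$\varepsilon\tau c_+>0,\qquad |\varepsilon|\,U_+(\rho_1)\le C\,|\tau c_+|\,V_+(\rho_1),\qquad C=2k_2/k_1.\tag{10}$$
Since $\Delta_+(\rho_1)=0$ and $V_+$ is small, it follows that $|\sigma|<|\tau|$. By symmetry, two isolated zeros of $\Delta_-$ force $|\tau|<|\sigma|$. So there are at most three limit cycles in total.

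**When three can occur.** Suppose in addition that $\Delta_-(\rho_3)=0$. Since $|\sigma|<|\tau|$ and $V_-$ is small, we get $(\varepsilon/\tau)U_-(\rho_3)\ge\frac12$. With (10), this gives
$$c_+\ \ge\ \frac{U_+(\rho_1)}{2C\,V_+(\rho_1)\,U_-(\rho_3)}>0.$$
Let $\mu\to\mu_0$, and use the symmetry for the other distribution of cycles. We see that three cycles require $c^*\ge0$.

If moreover $\rho_1,\rho_3$ stay in a compact subset of $(1/\delta,\infty)$, the right side stays bounded away from zero, so $c^*>0$. In the definition of $\operatorname{Cycl}_{\rm in}$, take $\mathcal K$ to be the union of $\{R\le e^{1/\delta}\}$ and its reflection. We conclude:
$$c^*<0\ \Rightarrow\ \operatorname{Cycl}(\{\Gamma_u,\Gamma_\ell\})\le2,\qquad\quad c^*\le0\ \Rightarrow\ \operatorname{Cycl}_{\rm in}\le2.\tag{11}$$

**Lower bounds.** Assume first that $c_+(\mu_0)\ne0$. Keep $(\alpha,m)=(\alpha_0,m_0)$ and take $(\varepsilon,\sigma,\tau)=\nu\,(\bar\varepsilon,\bar\sigma,\operatorname{sgn}c_+)$. As $\nu\to0^+$, for each fixed $\rho$,
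$$\Delta_+/\nu\to F_+:=\bar\sigma-\bar\varepsilon U_+-|c_+|V_+,\qquad \Delta_-/\nu\to F_-:=-\operatorname{sgn}c_++\bar\varepsilon U_-+\bar\sigma c_-V_- .$$
Here $U_\pm,V_\pm$ are evaluated at $\mu_0$. By (9), $U_\pm\to\infty$ and $V_\pm\to0$ as $\rho\to\infty$.

Choose, in this order, an arbitrarily large $\rho_1$, a small $\bar\sigma>0$, a large $\rho_2$, a small $\bar\varepsilon>0$ and a large $\rho_3$. Then $F_+$ has the signs $-,+,-$ at $\rho_1<\rho_2<\rho_3$. If $c_+>0$, also $F_-(\rho_1)<0<F_-(\rho_3)$.

For small $\nu$, the analytic functions $\Delta_\pm$ have the same sign changes. This gives two limit cycles near $\Gamma_u$ and, if $c_+>0$, a third near $\Gamma_\ell$. As $\nu\to0$ they stay in the compact set formed by $\{\rho_1-1\le\rho\le\rho_3+1\}$ and its reflection. Since $\rho_1$ is arbitrarily large, they also count for $\operatorname{Cycl}_{\rm in}$.

If $c_+(\mu_0)=0$, increase $m_0$ slightly to make $c_+>0$ and apply this construction there. We again obtain two cycles arbitrarily near $\Gamma_u$ and one arbitrarily near $\Gamma_\ell$, for parameters arbitrarily near $\mu_0$.

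Together with the reflected statements and the upper bounds, this proves parts 1 and 2. If $c^*\neq0$, the maximal number of cycles already counts for $\operatorname{Cycl}_{\rm in}$, so there is no alien bifurcation. If $c^*=0$, then (11) gives $\operatorname{Cycl}_{\rm in}\le2<3$. This proves part 3. ∎

## 5. Proof of Theorem 2

This section is independent of Sections 2–4.

### Reduction to $\lambda(\mu_0)\le1$

The projective map $(x',y')=(x/y,1/y)$ preserves the upper half-plane and swaps the two sides of $\Gamma_u$. It also swaps $x_1$ and $x_2$. After multiplication by $-y'^{\,n}$, system (2) becomes a system of the same type, with
$$q^*=y'^{\,n}q(x'/y',1/y'),\qquad g^*=-\ell(x',1),\qquad \ell^*=-y'^{\,n+1}g(x'/y'),\qquad K^*(x_1,x_2)=1/K(x_2,x_1).$$
Hence $\lambda^*=1/\lambda$, $G_1^*=-G_2$, $G_2^*=-G_1$ and $M_2^*=M_1$. For $\lambda>1$ this gives $d_0^*=-d_0/\lambda$ and $d_1^*=-e^{-G_1}d_1$. The hypotheses of the theorem are preserved, so we may assume $\lambda(\mu_0)\le1$.

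### A Dulac function

Let $X$ be the vector field (2) and $g_{n+1}$ the leading coefficient of $g$. Put
$$W=\frac{\ell(x,y)}{\ell(1,0)}+\frac{g(x)}{g_{n+1}}-x^{n+1}.$$
Then $W(x,0)=g/g_{n+1}$, and the top-degree part of $W$ is $\ell/\ell(1,0)$. So $W>0$ near $\Gamma_u$. We have
$$yW\operatorname{div}\frac{X}{yW}=\frac{W(p_x+yq_y)-pW_x-yqW_y}{W}=\frac{yZ}{W},$$
where $Z$ is a polynomial of degree at most $2n-1$. Indeed, the numerator vanishes on $y=0$. Its part of degree $2n+1$ vanishes by Euler's identity, because the top-degree part of $p$ is $\ell+xq_n$.

For small $s>0$, let the orbit of $(0,s)$ return to $(0,\mathcal R(s;\mu))$ after one turn. Define
$$S(s;\mu)=\int_s^{\mathcal R(s;\mu)}\frac{|p(0,y)|}{y\,W(0,y)}\,dy,\qquad J=\int\Omega,\qquad \Omega=\frac{yZ}{W}\,dt,$$
where $J$ is taken along this turn. The function $S$ has the sign of $\mathcal R-s$, and $S\to0$ when $\mathcal R/s\to1$.

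By Liouville's formula, the return map multiplies the flux form $|p|\,dy/(yW)$ by $e^J$. So $\partial_sS$ has the sign of $J$.

**Lemma 6.** *Let $\mu_0\in\Lambda$ be arbitrary.*

1. *$\mathcal R(s;\mu)/s\to e^{d_0(\mu_0)}$ as $(s,\mu)\to(0,\mu_0)$.*
2. *If $\lambda(\mu_0)\le1$ and $d_0(\mu_0)=0\ne d_1(\mu_0)$, then $\partial_sS$ has the sign of $d_1(\mu_0)$ for all $(s,\mu)$ near $(0,\mu_0)$.*

*Proof.* Fix a small $\eta>0$. The symbol $o(1)$ refers to $(s,\mu)\to(0,\mu_0)$ with $\eta$ fixed. Afterwards we let $\eta\to0$.

Split the turn into two arcs along $y=0$ with $|x|\le1/\eta$, two corner arcs with $|x_1|,|x_2|\le\eta$, and one arc along infinity with $|x'|\le1/\eta$. We follow the quantity
$$h=y|x|^{-1-\lambda}=|x_1|^\lambda|x_2|=y'^{\,\lambda}|x'|^{-1-\lambda}.$$

*Along $y=0$*, $x$ decreases. Linearisation gives $y=y|_{x=0}\,(E(x)+o(1))$, where
$$E(x)=\exp\int_0^x\frac{q(t,0)}{g(t)}dt=C_\pm|x|^{1+\lambda}L(1/x)\quad(\pm x>0),\qquad C_+/C_-=e^{G_2}.\tag{12}$$
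The second expression for $E$, with constants $C_\pm>0$, follows by comparing logarithmic derivatives.

*In a corner*, $d\log|x_2|=K\,d\log|x_1|$ with $K=-\lambda+O(|x_1|+|x_2|)$. So $x_1,x_2$ are monotone and $d\log h=O(|dx_1|+|dx_2|)$. Thus $\log h$ varies by $O(\eta)$.

*Along infinity*, $x'$ increases and $d\log y'/dx'=-q_n(x',1)/\ell(x',1)+o(1)$. So $\log h$ changes by $-\lambda G_1+O(\eta)+o(1)$ between the two ends.

Adding up gives $\log(\mathcal R/s)=-G_2-\lambda G_1+O(\eta)+o(1)$. This proves part 1.

For part 2 we have $\mathcal R/s\to1$, and we estimate $J$ on the same arcs. Since $\deg Z\le2n-1$:

- Along infinity, $\Omega=O(y')\,dx'$. For fixed $\eta$ this arc contributes $O(s^{1/\lambda})$.
- In the corners, $\Omega=x_2T(x_1,x_2)\,dx_1$ with $T$ analytic at the origin.

In the corner with $\pm x>0$, the coordinate $x_1$ increases, and $|x_1|$ runs between $\eta$ and a value comparable to $s^{1/\lambda}$. There
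$$x_2=\pm s\,|x_1|^{-\lambda}\big(C_\pm+O(\eta)+o(1)\big).\tag{13}$$

Writing $X/(yW)=(p/W)\,(1/y,\ q/p)$, we find that along orbits where $p\neq0$,
$$\Omega=y\,\partial_y(q/p)\,dx+d\log|p/W|=x_2\,\partial_2K\,\frac{dx_1}{x_1}+d\log|p/W|.\tag{14}$$
Since $p/W$ is constant on $y=0$, we have $\log|p/W|=\text{const}+x_2B(x_1)+O(x_2^2)$ with $B$ analytic. Comparing coefficients of $x_2$ in (14) gives
$$zT(z,0)=\partial_2K(z,0)+zB'(z)+K(z,0)B(z).$$
Hence $B(0)=M_2(0)/\lambda$. If $\lambda=1$, differentiating at $z=0$ also gives $T(0,0)=(\partial_1K\partial_2K+\partial_{12}K)(0,0)$.

*Case $\lambda(\mu_0)=1$.* Put
$$\Theta=s\int_{s^{1/\lambda}}^1z^{-\lambda}dz=s^{1/\lambda}\int_1^{s^{-1/\lambda}}z^{-\lambda}dz .$$
Both integrals tend to infinity, so $s$ and $s^{1/\lambda}$ are $o(\Theta)$. The arcs along $y=0$ contribute $O(s)$, so only the corners matter. By (13),
$$J/\Theta\to(C_+-C_-)\,T(0,0)=C_-(e^{G_2}-1)\,T(0,0),$$
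evaluated at $\mu_0$. This has the sign of $d_1(\mu_0)$.

*Case $\lambda(\mu_0)<1$.* The corners contribute $O(s\eta^{1-\lambda})$, and the arc along infinity contributes $o(s)$. On the arcs along $y=0$, use (12) and (14). The boundary terms at $x=0$ cancel up to $O(\mathcal R-s)=o(s)$. So these arcs contribute $s\,(J_\eta+o(1))$, where
$$J_\eta=\sum_\pm C_\pm\Big(\int_\eta^\infty M_2(\pm z)\,z^{-1-\lambda}dz-\eta^{-\lambda}L(\pm\eta)B(\pm\eta)\Big).$$
Since $L(0)B(0)=M_2(0)/\lambda$,
$$\eta^{-\lambda}L(\pm\eta)B(\pm\eta)=\int_\eta^\infty M_2(0)\,z^{-1-\lambda}dz+O(\eta^{1-\lambda}).$$
Letting $\eta\to0$ gives $J/s\to C_-\,d_1(\mu_0)$. ∎

### Conclusion

Limit cycles near $\Gamma_u$ correspond to small isolated zeros of the analytic function $S(\cdot\,;\mu)$.

Part 1 of Lemma 6 gives (a). For (c) we may then assume $d_0(\mu_0)=0$, and part 2 shows that $S$ is strictly monotone in $s$.

For (b) and (d), choose an arbitrarily small $s_1$ with $S(s_1;\mu_0)\neq0$. This is possible because the return map is not the identity. Each change of parameter below is taken small enough to preserve the signs already obtained.

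For (b), choose $\mu_1$ near $\mu_0$ with $d_0(\mu_1)S(s_1;\mu_0)<0$. By part 1 of Lemma 6 at $\mu_1$, the function $S(\cdot\,;\mu_1)$ changes sign in $(0,s_1)$.

For (d), choose $\mu_1$ near $\mu_0$ with $\lambda(\mu_1)\le1$, $d_0(\mu_1)=0$ and $d_1(\mu_1)S(s_1;\mu_0)<0$. By Lemma 6 at $\mu_1$, we have $S(0^+;\mu_1)=0$, and $S(s_2;\mu_1)$ has the sign of $d_1(\mu_1)$ for some $s_2<s_1$. Now choose $\mu_2$ near $\mu_1$ with $d_0(\mu_2)d_1(\mu_1)<0$. Then $S(\cdot\,;\mu_2)$ changes sign twice in $(0,s_1)$. ∎
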